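\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lgw}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Algebroid equivalences between Nash function germs]{Algebroid arc-analytic equivalences between Nash function germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two Nash function germs, in any number of variables, are blow-Nash equivalent as soon as they are equivalent by a homeomorphism which is, together with its inverse, arc-analytic and algebraic over the convergent power series. Compositions of such maps are also allowed. This settles, for these homeomorphisms, the problem of comparing the blow-analytic and the blow-Nash equivalences. The proof shows that the algebraic model of an analytic function germ given by Zariski equisingularity is unique up to blow-Nash equivalence. We also prove that the blow-Nash equivalence has the cancellation property.
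\end{abstract}

\maketitle

\section{Introduction}
A classical problem in real singularity theory is to classify analytic function germs by a relation that is finer than the topological equivalence and still has no moduli. For this purpose T.-C. Kuo introduced the blow-analytic equivalence \cite{Ku}, whose changes of coordinates are the homeomorphisms that become analytic after blowing up. G. Fichou then introduced its semialgebraic counterpart for Nash germs, the blow-Nash equivalence, to which the motivic invariants of real algebraic geometry can be applied \cite{Fi1,Fi2}.\\
This raised the question of whether two blow-analytically equivalent Nash germs are always blow-Nash equivalent. S. Koike and A. Parusi\'nski gave a positive answer in two variables \cite{KP}. In any number of variables, G. Fichou and M. Shiota proved that Nash germs that are analytically equivalent after desingularization are Nash equivalent after a Nash desingularization \cite{FS}. But the Nash isomorphism that they obtain need not descend to a homeomorphism. For the corresponding question on diffeomorphisms, see \cite{Sh}.\\
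The natural tool here is the Artin approximation Theorem, and it meets the following obstacle. The analytic data of a homeomorphism $y=h(x)$ depend only on $x$, and those of its inverse depend only on $y$. Solutions subject to such constraints can be approximated by algebraic ones when the sets of variables are nested, but not in general (see \cite{Ro}). This obstacle is already present when $h$ and $h^{-1}$ are algebroid, that is, algebraic over the convergent power series.\\
A related problem comes from the theorem of T. Mostowski that every analytic set germ is homeomorphic to an algebraic one \cite{Mo}. This has been extended to function germs in \cite{BPR}, and the homeomorphism can be chosen arc-analytic \cite{PP,BKPR}. The algebraic model depends on many choices, and the construction only relates two models of the same germ by a homeomorphism that involves transcendental functions. So one may ask whether they are blow-Nash equivalent.\\
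In this note we answer this second question positively, and we use it to answer the first one, in every dimension, when $h$ and $h^{-1}$ are compositions of algebroid arc-analytic maps. We do not settle the first question for arbitrary blow-analytic homeomorphisms. We also prove a cancellation theorem, similar to the one known for analytic germs \cite{Ep,HM}.\\
We do not try to approximate $h$. Instead we write its graph as a slice of a trivial semialgebraic family. The construction of such families is that of \cite{Mo,BPR}, and their triviality is due to A. Parusi\'nski and L. P\u aunescu \cite{PP}. As in the topological theory of stratifications, all the transversal slices are isomorphic. The new point is that being a slice is therefore a condition that carries no constraint on the variables. So it can be combined first with the constraints of $h$, then with those of $h^{-1}$, and the two resulting approximations are isomorphic.

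\section{The blow-Nash equivalence}
We denote by $\R\{x\}$ the ring of convergent power series. A Nash germ is an analytic germ with semialgebraic graph. Germs are taken at the origin unless another point is specified. A map defined on a subset $A$ of $\R^m$ is \emph{arc-analytic} if it is continuous and its composition with every analytic arc $(-1,1)\lgw A$ is analytic. A homeomorphism is \emph{bi-arc-analytic} if it is arc-analytic, as well as its inverse.

\begin{defi}
A \emph{pair} $(A,f)$ consists of the germ of a semialgebraic set $A\subset\R^m$ at one of its points, and of a Nash function germ $f$ vanishing at this point. We write $(A,f)\simeq(B,g)$ if there is a germ of semialgebraic bi-arc-analytic homeomorphism $h:A\lgw B$ such that $f=g\circ h$ on $A$.
Two Nash germs $f,g:(\R^n,0)\lgw(\R,0)$ are \emph{blow-Nash equivalent} if $(\R^n,f)\simeq(\R^n,g)$.
\end{defi}
The name is justified by \cite{BM}: a semialgebraic function is arc-analytic if and only if it becomes Nash after a finite sequence of blowings-up with smooth centers. As in \cite{Ku} and \cite{Fi2}, we impose no condition on the Jacobian of $h$.

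\begin{defi}
A map germ $(\R^a,0)\lgw(\R^b,0)$ is \emph{algebroid} if each of its components $\phi$ satisfies $P(x,\phi(x))=0$ for some nonzero $P\in\R\{x\}[y]$. A map germ is \emph{elementary} if it is a finite composition of algebroid arc-analytic map germs. The intermediate dimensions are arbitrary.
\end{defi}

\begin{rem}
Analytic germs and semialgebraic arc-analytic germs are elementary. For any analytic germs $a$ and $b$ in $x_1,\ldots,x_{n-1}$ vanishing at $0$, the homeomorphisms that replace $x_n$ by
$$x_n+\frac{ab^3}{a^2+b^4}\qquad\text{or}\qquad x_n+\sqrt{a^4+b^4}$$
are elementary with elementary inverse. So such homeomorphisms need not be Lipschitz, and they may fail to be analytic along a transcendental set of codimension two.
\end{rem}

We will attach to every analytic germ $f:(\R^n,0)\lgw(\R,0)$ some Nash germs in $n$ variables, called its \emph{models} (Definition \ref{model}). Our results are the following.

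\begin{thm}\label{main}
Let $f,g:(\R^n,0)\lgw(\R,0)$ be analytic germs.
\begin{itemize}
\item[i)] The germ $f$ has a model, and it is equivalent to each of its models by a bi-arc-analytic homeomorphism. A Nash germ is a model of itself.
\item[ii)] Any two models of $f$ are blow-Nash equivalent. We denote their class by $\beta(f)$.
\item[iii)] Let $f_\lambda(x)$ be an analytic family with $f_\lambda(0)=0$. If $w-f_\lambda(x)$ is Zariski equisingular with respect to $\lambda$, in the coordinates $(w,x)$, then $\beta(f_\lambda)=\beta(f_0)$ for small $\lambda$.
\item[iv)] If $f=g\circ h$, where $h$ is a germ of homeomorphism such that $h$ and $h^{-1}$ are elementary, then $\beta(f)=\beta(g)$.
\end{itemize}
In particular, two Nash germs that are equivalent by an elementary homeomorphism with elementary inverse are blow-Nash equivalent.
\end{thm}

We denote by $(A,f)\times\R^k$ the pair formed by $A\times\R^k$ and the function $(a,t)\mapsto f(a)$.

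\begin{thm}\label{cancel}
If $(A,f)\times\R^k\simeq(B,g)\times\R^k$, then $(A,f)\simeq(B,g)$. In particular, two Nash germs in $n$ variables that are blow-Nash equivalent as germs in $n+k$ variables are blow-Nash equivalent.
\end{thm}

\section{Trivial families and their slices}
In this section $x=(x_1,\ldots,x_m)$, $x^i=(x_1,\ldots,x_i)$, and $t$ is a vector of parameters. All the homeomorphisms will preserve $x_1$, which plays the role of the function.

\begin{defi}
Let $G=(G_1,\ldots,G_r)\in\R\{t,x\}^r$. A \emph{trivialization} of $G$ is a germ of homeomorphism $\Phi(t,\xi)=(t,\Psi(t,\xi))$ such that, on a neighborhood of the origin,
\begin{itemize}
\item[a)] $\Psi(t,0)=0$ and $\Psi_1(t,\xi)=\xi_1$,
\item[b)] $(t,s)\mapsto\Psi(t,\xi(s))$ is analytic for every analytic arc $\xi(s)$, the derivative $\partial_t\Psi$ is continuous, and $\Phi^{-1}$ is arc-analytic,
\item[c)] for some $C>0$ and every $j$,
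$$C^{-1}|G_j(\Phi(0,\xi))|\leq|G_j(\Phi(t,\xi))|\leq C|G_j(\Phi(0,\xi))|.$$
\end{itemize}
We say that $G$ is a \emph{trivial family} if it is Nash and has a semialgebraic trivialization.
\end{defi}
By c), the sign ($-$, $0$ or $+$) of $G_j(\Phi(t,\xi))$ does not depend on $t$. These notions are invariant under linear changes of $x_2,\ldots,x_m$.\\
Recall that the generalized discriminants of a monic polynomial form a finite sequence of universal polynomials in its coefficients. The position of the first nonzero one determines the number of distinct roots (see the appendix of \cite{PP}).

\begin{defi}
We say that $G\in\R\{t,x\}^r$ is \emph{Zariski equisingular} with respect to $t$ if there are integers $q_i\geq0$, units $U_i(t,x^i)$ and polynomials
$$F_i=x_i^{d_i}+\sum_{j=1}^{d_i}A_{i,j}(t,x^{i-1})x_i^{d_i-j},\qquad A_{i,j}(t,0)=0,$$
with analytic coefficients and with $F_1=1$, such that
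\begin{equation}\label{zar}\Delta_i=U_i\,x_1^{q_i}F_i\qquad\forall i=1,\ldots,m.\end{equation}
Here $\Delta_m$ is the product of the nonzero $G_j$. For $i<m$, $\Delta_i$ is the first nonzero generalized discriminant of $F_{i+1}$, with $\Delta_i=1$ if $F_{i+1}=1$.
\end{defi}

We will use the following two theorems. The first one refines a topological result of Varchenko \cite{Va}.

\begin{thm}\cite{PP}\label{thmPP}
If $G$ is Zariski equisingular with respect to $t$, then $G$ has a trivialization. If moreover $G$ is Nash, then $G$ is a trivial family.
\end{thm}
This is \cite[Theorem 3.3]{PP}, in the version for functions given in the same section, which allows the factors $x_1^{q_i}$ and preserves $x_1$. It gives c) for $F_m$, hence for $\Delta_m$. It is proved in \cite[Section 1]{PP} that c) passes to the factors of a product and that $\partial_t\Psi$ is continuous. If $G$ is Nash, so are the $F_i$. The component $\Psi_i$ is given by a semialgebraic interpolation formula in the roots of $F_i$, followed by continuity in $t$, so it is then semialgebraic.

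\begin{thm}[Nested Artin-P\l oski approximation]\cite[Theorem 2.1]{BPR}\label{thmAP}
Let $y(x)$ be a convergent solution of a system $E(x,y)=0$, where $E$ is Nash near $(0,y(0))$. Assume that each $y_i(x)$ depends only on $x^{\sigma(i)}$. Then there are a Nash germ $Y(t,x)$ and an analytic germ $\zeta(x)$, with $\zeta(0)=0$, such that
$$E(x,Y(t,x))=0,\qquad y(x)=Y(\zeta(x),x),$$
and each $Y_i$ depends only on $t$ and $x^{\sigma(i)}$.
\end{thm}
In particular, $Y(0,x)$ is a Nash solution with the same constraints and the same value at $0$. In \cite{BPR} the equations are polynomial in $y$. One reduces to this case by the Artin-Mazur description of Nash germs by polynomial systems with invertible Jacobian \cite[Chapter 8]{BCR}, which only adds unconstrained unknowns.

\begin{lem}\label{generic}
Let $G$ be analytic near $T\times\{0\}$, where $T$ is a nonempty open subset of $\R^k$ and $k\geq0$. Then there is $t_0\in T$ such that, after a linear change of $x_2,\ldots,x_m$, the germ of $G$ at $(t_0,0)$ is Zariski equisingular.
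\end{lem}

\begin{proof}
We construct $F_m,\ldots,F_1$ in turn, shrinking $T$ to a smaller ball at each step. Write $\Delta_i=x_1^{q_i}\Delta_i'$, where $x_1$ does not divide $\Delta_i'$. If $i=1$, we shrink $T$ so that $\Delta_1'$ is a unit. If $i\geq2$, a linear change of $x_2,\ldots,x_i$ ensures that $\Delta_i'(t,0,\ldots,0,x_i)\not\equiv0$. We shrink $T$ so that the order in $x_i$ of this function is finite and independent of $t$. The Weierstrass preparation Theorem then gives $\Delta_i'=U_iF_i$ with $A_{i,j}(t,0)=0$. These operations preserve the identities already obtained.
\end{proof}

\begin{defi}
Let $p\in\R\{x\}^r$. An \emph{unfolding} of $p$ is a trivial family $G$ such that $p(x)=G(\zeta(x),x)$ for some analytic germ $\zeta$ with $\zeta(0)=0$.
\end{defi}

The next lemma is the argument of \cite{Mo} and \cite{BPR}.

\begin{lem}\label{unfold}
Let $p(\lambda,x)$ be Zariski equisingular with respect to $\lambda$. Then
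$$p(\lambda,x)=G(\lambda,\zeta(\lambda,x),x),$$
where $\zeta$ is analytic, $\zeta(0)=0$, and $G(\lambda,t,x)$ is a trivial family with parameters $(\lambda,t)$. Every $p\in\R\{x\}^r$ has an unfolding.
\end{lem}

\begin{proof}
We may discard the zero components of $p$. Write $A_{i,j}=\sum_{k<i}x_kB_{i,j,k}(\lambda,x^{i-1})$. Consider the equations \eqref{zar}, together with the vanishing of the generalized discriminants that precede each $\Delta_i$. They form a polynomial system in the unknowns $p_j$, $U_i$ and $B_{i,j,k}$, whose constraints are nested for the order $\lambda,x_1,\ldots,x_m$. We apply Theorem \ref{thmAP}. The $U_i$ remain units, so the Nash germ $G$ that replaces $p$ is Zariski equisingular with respect to $(\lambda,t)$. It is a trivial family by Theorem \ref{thmPP}. The last assertion follows from Lemma \ref{generic} with $k=0$.
\end{proof}

In the following lemma no condition is put on the way $Z$ depends on $x$.

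\begin{lem}\label{slice}
Let $\Phi$ be a trivialization of $G(t,x)$. Let $Z(t',x)$ be an analytic germ with values in the $t$-space, such that $Z(0,0)=0$. Then $G'(t',x)=G(Z(t',x),x)$ has a trivialization $\Phi'$ such that $G_j'(\Phi'(t',\xi))$ and $G_j(\Phi(0,\xi))$ have the same sign for every $j$. If $\Phi$ is semialgebraic and $Z$ is Nash, then $\Phi'$ is semialgebraic.
\end{lem}

\begin{proof}
Set
$$\Lambda(t,t',\xi)=t-Z(t',\Psi(t,\xi)).$$
This map is continuous, and so are $\partial_t\Lambda$ and $\partial_{t'}\Lambda$. Since $\Psi(t,0)=0$, the derivative $\partial_t\Lambda$ is the identity at the origin. By the implicit function Theorem with a continuous parameter, $\Lambda=0$ has a unique small solution $t=\tau(t',\xi)$. Moreover $\tau$ and $\partial_{t'}\tau=-(\partial_t\Lambda)^{-1}\partial_{t'}\Lambda$ are continuous. If $\xi(s)$ is an analytic arc, then $\Lambda(t,t',\xi(s))$ is analytic, and therefore so is $\tau(t',\xi(s))$. We set
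$$\Phi'(t',\xi)=\big(t',\Psi(\tau(t',\xi),\xi)\big).$$
Write $\Phi^{-1}(t,x)=(t,\pi(t,x))$. By the uniqueness of $\tau$, the inverse of $\Phi'$ is
$$(t',x)\longmapsto\big(t',\pi(Z(t',x),x)\big),$$
which is arc-analytic. So $\Phi'$ satisfies a) and b). Finally
$$G'(\Phi'(t',\xi))=G\big(\Phi(\tau(t',\xi),\xi)\big),$$
which gives c) and the assertion on the signs. If $\Lambda$ is semialgebraic, so is $\tau$.
\end{proof}

Let us say that $p,p'\in\R\{x\}^r$ have the \emph{same type} if there is a germ of bi-arc-analytic homeomorphism $\theta$ of $(\R^m,0)$, preserving $x_1$, such that $p_j$ and $p_j'\circ\theta$ have the same sign at each point, for every $j$. They have the \emph{same Nash type} if, moreover, they are Nash and $\theta$ can be chosen semialgebraic. Lemma \ref{slice}, with no parameter $t'$, gives:

\begin{cor}\label{types}
Let $G$ be a trivial family and let $\zeta$ be an analytic germ with $\zeta(0)=0$. Then $G(\zeta(x),x)$ and $G(0,x)$ have the same type. If $\zeta$ is Nash, they have the same Nash type.
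\end{cor}

\section{Algebroid arc-analytic functions}

\begin{prop}\label{factor}
Let $\phi:(\R^m,0)\lgw(\R,0)$ be algebroid and arc-analytic. Then $\phi(x)=H(\zeta(x),x)$, where $\zeta$ is an analytic germ with $\zeta(0)=0$, and $H$ is semialgebraic and arc-analytic on a neighborhood of the origin.
\end{prop}

\begin{proof}
\emph{Step 1: equations at every point.} Let $P\in\R\{x\}[y]$ be nonzero with $P(x,\phi(x))=0$. Choose $v\in\R^m$ such that $P(sv,y)\not\equiv0$, and expand
$$P(x+sv,y)=\sum_{k\geq0}s^kP_k(x,y).$$
There is $\ell$ such that $P_\ell(x,\cdot)\neq0$ for all small $x$. For a given $x$, let $k\leq\ell$ be the first index with $P_k(x,\cdot)\neq0$. We divide $P(x+sv,\phi(x+sv))=0$ by $s^k$ and let $s$ tend to $0$. This gives $P_k(x,\phi(x))=0$.

Let $c(x)\in\R\{x\}^N$ be the vector of all the coefficients of $P_0,\ldots,P_\ell$. For $c\in\C^N$, let $P_{k,c}(y)$ be the polynomials with coefficients $c$, and set
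$$R_c(y)=y\prod_{k\,:\,P_{k,c}\neq0}P_{k,c}(y).$$
So $\phi(x)$ is always a root of the nonzero polynomial $R_{c(x)}$. Let $\kappa(x)$ be its position among the distinct real roots, in increasing order.

There is a finite vector $Q(c)$ of real polynomials whose \emph{pattern} at $c$, that is, the list of its components vanishing at $c$, determines the degrees of the $P_{k,c}$ and the number of distinct complex roots of $R_c$. On a connected set of real values of $c$ with constant pattern, the distinct real roots of $R_c$ are constant in number and are continuous functions. Hence $\kappa$ is constant on every connected set on which $Q(c(x))$ has constant pattern.

\emph{Step 2: construction of $H$.} Let $G$ be an unfolding of $Q(c(x))$. We apply Theorem \ref{thmAP} to the system $Q(c)=G(z,x)$ in the unknowns $c$ and $z$, and then Lemma \ref{slice}. We obtain a Nash germ $\tilde c(t,x)$ and an analytic germ $\zeta$ such that $c(x)=\tilde c(\zeta(x),x)$ and $Q\circ\tilde c$ is a trivial family. Let $\Phi=(t,\Psi)$ be a semialgebraic trivialization of it. As in the proof of Lemma \ref{slice}, there are arc-analytic germs $\tau$ and $\theta$, with $\theta$ a homeomorphism, such that
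$$\theta(\xi)=\Psi(\tau(\xi),\xi),\qquad\tau(\xi)=\zeta(\theta(\xi)).$$
We fix a small open ball $B$ in the $t$-space, and then a ball $B'$ in the $\xi$-space so small that $\tau(B')\subset B$.

The pattern of $Q\circ\tilde c\circ\Phi(t,\xi)$ does not depend on $t$, and it is that of $Q(c(\theta(\xi)))$. So $B'$ is a finite union of connected semialgebraic sets on which $\kappa\circ\theta$ is constant. Let $K(t,\xi)$ be the real root of $R_{\tilde c(\Phi(t,\xi))}$ in position $\kappa(\theta(\xi))$. The function $K$ is semialgebraic on $B\times B'$ and continuous in $t$, and
$$K(\tau(\xi),\xi)=\phi(\theta(\xi)).$$
Thus $H=K\circ\Phi^{-1}$ satisfies $H(\zeta(x),x)=\phi(x)$. A semialgebraic function on an open set that is analytic on analytic arcs is continuous \cite[Lemma 6.8]{BM}. So it remains to prove that, for every analytic arc $\xi(s)$ in $B'$, the function $K(t,\xi(s))$ is analytic near $B\times\{0\}$.

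\emph{Step 3: analyticity along an arc.} Set $\gamma(t,s)=\tilde c(\Phi(t,\xi(s)))$. By c), each component of $Q\circ\gamma$ is either zero, or the product of a power of $s$ by a function with no zero on $\overline B\times\{0\}$. We choose a convex complex neighborhood $W$ of $\overline B$ and a disc $D$ centered at $0$ such that $\gamma$ is holomorphic, and these functions have no zero, on $W\times D$. Set $D^*=D\setminus\{0\}$. The pattern is constant on $W\times D^*$. So the distinct roots of $R_\gamma$ form an unramified covering of $W\times D^*$, and the roots of each nonzero $P_{k,\gamma}$ form a union of connected components of this covering.

The functions $t(s)=\tau(\xi(s))$ and $e(s)=\phi(\theta(\xi(s)))$ are analytic. We shrink $D$ so that they are holomorphic on $D$ and $t(D)\subset W$. Then $e$ is a section of the covering along the curve $s\in D^*\mapsto(t(s),s)$. This curve induces an isomorphism of fundamental groups, so $e$ extends to a holomorphic root $\eta(t,s)$ on $W\times D^*$. For small real $s\neq0$, the roots $K(t,\xi(s))$ and $\eta(t,s)$ are continuous in $t\in B$ and agree at $t(s)$. Hence they are equal.

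We use twice the fact that a holomorphic function on $W\times D$ with no zero on $W\times D^*$ is a power of $s$ times a unit. First, $0$ is a root of $R_\gamma$, so $\eta$ vanishes identically or nowhere. Its product with the leading coefficient of $R_\gamma$ is locally bounded, so this product extends holomorphically to $W\times D$. Therefore $\eta=0$, or $\eta$ is a unit times $s^q$ for some integer $q$. In the second case $q\geq0$, since $e$ is bounded. So $\eta$ is holomorphic on $W\times D$.

Next, by Step 1 there is $k$ such that $P_{k,\gamma(t(0),0)}$ is nonzero and vanishes at $e(0)$. The holomorphic function $P_{k,\gamma}(\eta)$ vanishes identically or nowhere on $W\times D^*$, and it vanishes at $(t(0),0)$. So it vanishes on $W\times\{0\}$. Moreover $P_{k,\gamma(t,0)}\neq0$ for all $t\in B$, because the pattern does not depend on $t$. Thus $\eta(t,0)$ is a continuous root of $R_{\gamma(t,0)}$, and it agrees with $K(t,\xi(0))$ at $t(0)$. Hence $K(t,\xi(s))=\eta(t,s)$ also holds for $s=0$.
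\end{proof}

\section{Models of an analytic germ}
From now on the variable $w$ plays the role of $x_1$.

\begin{defi}\label{model}
Let $f:(\R^n,0)\lgw(\R,0)$ be analytic. A Nash germ $f'$ is a \emph{model} of $f$ if there are an unfolding $G$ of $w-f(x)$ and a Nash germ $\zeta'$, with $\zeta'(0)=0$, such that
$$w-f'(x)=G(\zeta'(w,x),w,x).$$
\end{defi}

If $w-f_1(x)$ and $w-f_2(x)$ have the same type, the corresponding homeomorphism sends the graph of $f_1$ onto the graph of $f_2$ and preserves $w$. So $f_1$ and $f_2$ are equivalent by a bi-arc-analytic homeomorphism. In the same way, if $w-f_1$ and $w-f_2$ have the same Nash type, then $f_1$ and $f_2$ are blow-Nash equivalent.

\begin{proof}[Proof of Theorem \ref{main}, i), ii) and iii)]
i) By Lemma \ref{unfold}, $w-f$ has an unfolding $G$. We apply Theorem \ref{thmAP} to the equation $w-f=G(\zeta,w,x)$, in the unknowns $f(x)$ and $\zeta(w,x)$. This gives a model. For every model $f'$, the germs $w-f$ and $w-f'$ have the same type by Corollary \ref{types}. If $f$ is Nash, the constant family $w-f(x)$ is an unfolding.

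ii) Let $G$ and $G'$ be two unfoldings of $w-f$. The equation $G(\zeta,w,x)=G'(\zeta',w,x)$ has an analytic solution vanishing at $0$, hence also a Nash one. By Corollary \ref{types}, $G(0,\cdot)$ and $G'(0,\cdot)$ have the same Nash type. By the same corollary, this is the Nash type of $w-f'$ for every model $f'$ obtained from $G$ or from $G'$.

iii) By Lemma \ref{unfold}, we have $w-f_\lambda(x)=G(\lambda,\zeta(\lambda,w,x),w,x)$ for a trivial family $G$. Fix a small $\lambda$ and set $t_\lambda=\zeta(\lambda,0,0)$. Then $G(\lambda,t_\lambda+t,\cdot)$ is an unfolding of $w-f_\lambda$. The trivialization of $G$ shows that $G(\lambda,t_\lambda,\cdot)$ and $G(0,0,\cdot)$ have the same Nash type. So $\beta(f_\lambda)=\beta(f_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, iv)]
By Proposition \ref{factor}, we can write
$$h=\phi_k\circ\cdots\circ\phi_1,\qquad h^{-1}=\phi_N\circ\cdots\circ\phi_{k+1},\qquad 1\leq k<N,$$
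where each $\phi_i$ sends $0$ to $0$ and is either analytic, or semialgebraic and arc-analytic. Let $v_{i-1}$ be the coordinates on the source of $\phi_i$, and set $v_N=v_0$. In the space with coordinates $u=(w,v_0,\ldots,v_{N-1})$, we consider the two systems
\begin{equation}\label{S1}w=f(v_0),\qquad v_i=\phi_i(v_{i-1})\quad\text{for }1\leq i\leq N,\ i\neq N,\end{equation}
\begin{equation}\label{S2}w=g(v_k),\qquad v_i=\phi_i(v_{i-1})\quad\text{for }1\leq i\leq N,\ i\neq k.\end{equation}
The first one defines a graph over $v_0$, and the second one a graph over $v_k$. They define the same set germ, because $h^{-1}\circ h$ and $h\circ h^{-1}$ are the identity and $f=g\circ h$.

Let $p(u)$ be the vector formed by the following functions:
\begin{itemize}
\item[-] $w-f(v_0)$ and $w-g(v_k)$,
\item[-] the components of $v_i-\phi_i(v_{i-1})$, for each analytic $\phi_i$,
\item[-] finitely many polynomials in $(v_{i-1},v_i)$ whose signs describe the graph of $\phi_i$, for each remaining $\phi_i$.
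\end{itemize}
Then \eqref{S1} and \eqref{S2} are two Boolean combinations of sign conditions on the components of $p$. For any vector $p'$ of the same length, let $X_1(p')$ and $X_2(p')$ be the set germs defined by the same conditions on $p'$. By Lemma \ref{unfold}, we have $p(u)=G(\zeta(u),u)$ for a trivial family $G$. Since $X_1(p)=X_2(p)$, Corollary \ref{types} shows that
\begin{equation}\label{common}X_1(G(0,\cdot))=X_2(G(0,\cdot)).\end{equation}
We denote this semialgebraic germ by $X$.

Let $G^f$ be an unfolding of $w-f(v_0)$. We consider the equations
\begin{equation}\label{eqA}w-f=G^f(\zeta^f,w,v_0),\end{equation}
\begin{equation}\label{eqB}p_j=G_j(\zeta,u)\quad\text{for the components $p_j$ that occur in \eqref{S1}.}\end{equation}
The unknowns are $f$, $\zeta^f$, $\zeta$, and the analytic $\phi_i$ with $i\neq N$. The polynomials describing the other $\phi_i$ are kept fixed. We order the variables as
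$$v_0,\ w,\ v_1,\ \ldots,\ v_{N-1}.$$
We require that $f$ depend only on $v_0$, that $\zeta^f$ depend only on $(v_0,w)$, and that $\phi_i$ depend only on the variables preceding $v_i$. We put no constraint on $\zeta$. These constraints are nested. So Theorem \ref{thmAP} gives a Nash solution $f'$, $\zeta^{f\prime}$, $\phi_i'$, $\zeta'$ that satisfies them and vanishes at the origin.

By \eqref{eqA}, $f'$ is a model of $f$. Set $p'(u)=G(\zeta'(u),u)$. By \eqref{eqB}, the germ $X_1(p')$ is defined by $w=f'(v_0)$ and by equations that express each $v_i$, $1\leq i<N$, as a semialgebraic arc-analytic function of the preceding variables. So it is the graph of a semialgebraic arc-analytic map of $v_0$. Using Corollary \ref{types} again, we get
$$(\R^n,f')\simeq(X_1(p'),w)\simeq(X,w).$$
We now repeat this argument with the same family $G$, for the system \eqref{S2} and the order
$$v_k,\ w,\ v_{k+1},\ \ldots,\ v_{N-1},\ v_0,\ \ldots,\ v_{k-1}.$$
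By \eqref{common}, it gives a model $g'$ of $g$ such that $(\R^n,g')\simeq(X,w)$. Therefore $f'$ and $g'$ are blow-Nash equivalent, that is, $\beta(f)=\beta(g)$.

If $f$ and $g$ are Nash, they are models of themselves, so they are blow-Nash equivalent.
\end{proof}

\section{Cancellation}
By passing to a graph, we may assume that the function of a pair is the first coordinate, and we omit it from the notation. We begin with a particular case of Theorem \ref{cancel}.

\begin{lem}\label{special}
Let $h:A\times\R^k\lgw B\times\R^k$ be an isomorphism of pairs such that $h(0,t)=(0,t)$ for all small $t$. Then $A\simeq B$.
\end{lem}

\begin{proof}
We choose a semialgebraic representative of $h$, and we set $x=(a,b,v)$ and
$$\G=\{(t,x)\mid h(a,t)=(b,t+v)\}.$$
This set contains $T\times\{0\}$ for a small ball $T$. By Lemma \ref{generic} and Theorem \ref{thmPP}, there is $t_0\in T$ such that the polynomials describing $\G$ form a trivial family at $(t_0,0)$. We apply Corollary \ref{types} with $\zeta(x)=-v$. It shows that the pairs
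$$\{x\mid(t_0,x)\in\G\}\qquad\text{and}\qquad\{x\mid(t_0-v,x)\in\G\}$$
are isomorphic. The first one is defined by $h(a,t_0)=(b,t_0+v)$, so the projection $x\mapsto a$ identifies it with $A$. The second one is defined by $(a,t_0-v)=h^{-1}(b,t_0)$, and $a_1=b_1$ on it. So the projection $x\mapsto b$ identifies it with $B$.
\end{proof}

We reduce to this case by splitting off a maximal smooth factor, as is done in \cite{Ep} for complex analytic germs.

\begin{proof}[Proof of Theorem \ref{cancel}]
Let $e$ be the largest integer such that $A\times\R^k\simeq M\times\R^e$ for some pair $M$. It exists since $e\leq\dim A+k$. Let $h$ be such an isomorphism, and write $h(0,t)=(\nu(t),\lambda(t))$ for $t$ in a small ball $T$.

We claim that $\nu=0$. Otherwise the connected semialgebraic set $\nu(T)$ has positive dimension, so it contains an embedded Nash arc $C$. The first coordinate vanishes on $C$. After a local Nash change of the other coordinates, $C$ is an interval of a coordinate axis. By Lemma \ref{generic} and Theorem \ref{thmPP}, there is a point $c=\nu(t)$ of $C$ at which the germ $M_c$ of $M$ is isomorphic to $M'\times\R$, for some pair $M'$. But the germs of $A\times\R^k$ at $(0,0)$ and at $(0,t)$ are isomorphic by translation. Hence
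$$A\times\R^k\simeq M_c\times\R^e\simeq M'\times\R^{e+1},$$
which contradicts the choice of $e$.

So the semialgebraic map $\lambda:T\lgw\R^e$ is injective, and it is a Nash embedding near some point of $T$. We translate this point to the origin, and we choose Nash coordinates on $\R^e$ in which $\lambda(t)=(0,t)\in\R^{e-k}\times\R^k$. Lemma \ref{special} gives $A\simeq M\times\R^{e-k}$.

Since $B\times\R^k\simeq A\times\R^k$, the same argument applies to $B$, with the same $M$ and $e$. Therefore $B\simeq M\times\R^{e-k}\simeq A$.
\end{proof}

\end{document}
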